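# Online Stochastic Allocation with Increasing Returns: Beating One Half under General Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown number of customers must be assigned, one at a time and irrevocably, to capacitated products whose marginal rewards grow with use. For discrete-concave bonuses, Sun and Lin (2026) obtained a competitive ratio of $0.3864$ under general arrivals and $1/2$ under known increasing-failure-rate (IFR) arrivals. They also proved an upper bound of $0.5703$ under general arrivals. We give a $0.524$-competitive algorithm for every arrival distribution. It has a deterministic version that uses the distribution and a randomized version that does not. We also show that the power-law upper bound of Sun and Lin is not tight. Finally, when cumulative rewards grow at most polynomially with exponent $\beta$, we prove that the optimal ratio is $(4+o(1))/(\beta\ln\beta)$ as $\beta\to\infty$.

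**Key words:** online resource allocation; increasing returns; competitive analysis; incremental maximization

## 1. Introduction

Network effects, reputation, and learning by doing can make each sale of a product more valuable than the previous one. A seller who does not know how many customers will come then faces a difficult choice. A product that needs a long buildup pays well only if demand lasts, and a product that pays at once uses customers who could have contributed to that buildup.

Sun and Lin (2026) formulated this choice as an online allocation problem. They showed that unrestricted bonuses admit no constant competitive ratio, whereas discrete-concave bonuses do. Their bounds place the optimal ratio under general arrivals between $0.3864$ and $0.5703$. They asked for its value and for broader reward structures that admit constant guarantees.

This paper removes about three quarters of that gap and extends the theory to every polynomial growth rate.

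### 1.1. Our Results and Technical Ideas

We first consider *discrete-concave bonuses* and obtain a ratio of $0.524$ under general arrivals (Theorem 1). This exceeds even the earlier guarantee under IFR arrivals. The algorithm moves through a sequence of checkpoints and works toward an offline optimum between consecutive ones. Instead of spacing the checkpoints geometrically, it chooses them from the instance, by a longest-path computation or a linear program.

The main task is to show that good checkpoints always exist. A fixed-point argument arranges the possible checkpoints along a line so that the arrival distribution becomes a mixture of intervals, one for each epoch. We then pair the reward that one epoch collects from a second epoch's interval with the reward that the second collects from the first. The unknown offline values cancel in the geometric mean of each pair. What remains is essentially a quadratic form, which we bound directly.

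We next consider *polynomially growing bonuses*. For growth exponent $\beta$, the same algorithm attains $(4-o(1))/(\beta\ln\beta)$, and no algorithm does asymptotically better (Theorem 2).

We then return to the *upper bound* for discrete-concave bonuses. A natural conjecture is that the scale-invariant instances of Sun and Lin are the hardest, so that the optimal ratio equals their bound. We disprove this conjecture (Theorem 3). We do not determine the exact ratio.

**Table 1. Competitive ratios against the hindsight optimum.**

| Bonuses and arrivals | Sun and Lin (2026) | This paper |
|---|---|---|
| Discrete-concave; general | $0.3864$ | $0.524$ (Thm. 1) |
| Discrete-concave; IFR | $1/2$ | $0.524$ (Thm. 1) |
| Growth exponent $\beta\to\infty$; general | not studied | tight $(4+o(1))/(\beta\ln\beta)$ (Thm. 2) |
| Upper bound: discrete-concave; general | power-law bound, about $0.5703$ | strictly smaller (Thm. 3) |

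*Note.* We do not improve their ratio of $0.2537$ for algorithms that are both deterministic and distribution-oblivious.

### 1.2. Related Work

The closest work is Sun and Lin (2026). The model, the re-solving framework, and the backward-greedy ordering are theirs. Our Lemma 1 extends their prefix guarantee, and our Lemma 2 uses the overlap argument from their Lemmas 2 and 3. Our upper bounds build on their power-law instances, including their gap-sliding and discretization arguments.

Chaining offline optima of growing size is the standard approach to incremental maximization (Bernstein et al. 2022, Disser et al. 2023). Those results assume accountability, which increasing returns violate. The idea of optimizing such a chain by a path computation, and analyzing it through a randomly shifted chain, appears in Goemans and Kleinberg (1998) for the minimum latency problem.

Our pairing step is a form of geometric symmetrization. This technique bounds the spectral radius of a nonnegative matrix from below by replacing opposite entries with their geometric mean (Schwenk 1986; see Drnovšek 2019 for kernels). Our fixed point comes from the Poincaré–Miranda theorem (Miranda 1940).

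## 2. Model and Benchmarks

There are $m$ products. Product $i$ has integer capacity $b_i\ge1$, and $B=\sum_i b_i$. Its $k$th assignment earns
$$g_i(k)=r_i+f_i(k),$$
where $r_i\ge0$ and the bonus $f_i$ is nondecreasing with $f_i(0)=0$. An allocation $\boldsymbol s$ has size $|\boldsymbol s|=\sum_i s_i$ and value $V(\boldsymbol s)=\sum_i\sum_{k\le s_i}g_i(k)$.

A random number $L$ of customers arrive. Each must be assigned or rejected before the policy learns whether another will come. Since at most $B$ customers can be served, we replace $L$ by $\min\{L,B\}$ and write $P_\ell=\mathbb P(L\ge\ell)$.

Let $U(n)$ be the largest value of a feasible allocation of size at most $n$. It is attained by an allocation $\boldsymbol s^*(n)$ of size exactly $n$. A dynamic program over the products finds all these optima in $O(mB^2)$ time.

Let $\operatorname{Rev}(\ell)$ be a policy's expected reward when $L=\ell$. The policy is *$c$-competitive* if $\mathbb E[\operatorname{Rev}(L)]\ge c\,\mathbb E[U(L)]$ on every instance considered. It is *distribution-oblivious* if it does not use the law of $L$.

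**Assumption 1 (Growth exponent $\beta\ge2$).** For every product $i$, the ratio $g_i(k)/k^{\beta-1}$ is nonincreasing on $k=1,\dots,b_i$.

A bonus is *discrete-concave* if its increments are nonincreasing. Such bonuses satisfy Assumption 1 with $\beta=2$, because both $r_i/k$ and $f_i(k)/k$ are then nonincreasing.

We write $c_\beta$ for the optimal competitive ratio under Assumption 1 and $c_{\rm dc}$ for the optimal ratio under discrete concavity. Both allow arbitrary, known arrival distributions.

## 3. Algorithms under General Arrivals

Throughout this section, Assumption 1 holds. We first bound the reward of one epoch, then describe how to select the epochs, and finally prove the guarantee. The lemmas are proved in Appendix A.

### 3.1. The Re-solving Framework

A *plan* from allocation $\boldsymbol s$ is a nonnegative integer vector $\boldsymbol a$ such that $\boldsymbol s+\boldsymbol a$ is feasible. Its *backward-greedy ordering* puts last an assignment to a product minimizing $g_i(s_i+a_i)$ among those with $a_i>0$. The rest of the plan is ordered recursively.

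**Lemma 1 (Prefix guarantee).** *For a plan $\boldsymbol a$ of size $n\ge1$, the first $k$ assignments in backward-greedy order earn at least $(k/n)^\beta[V(\boldsymbol s+\boldsymbol a)-V(\boldsymbol s)]$.*

An *epoch* $(t,n)$, with $0\le t<n\le B$, starts from an allocation $\boldsymbol s$ of size $t$. It executes the first $n-t$ assignments of the plan $(\boldsymbol s^*(n)-\boldsymbol s)^+$ in backward-greedy order. Define
$$\kappa(t,n)=\min_{h\in\{0,\dots,t\}}\frac{U(n)-U(h)}{(n-h)^\beta}.\tag{1}$$
Here $h$ stands for the number of assignments of $\boldsymbol s^*(n)$ that have already been made. A large overlap leaves less value to collect, but it also shortens the plan.

**Lemma 2 (Epoch guarantee).** *From any allocation of size $t$, the epoch $(t,n)$ is well defined, and its first $k\le n-t$ assignments earn at least $\kappa(t,n)k^\beta$.*

### 3.2. Allocation Planning

A *schedule* $\sigma$ is a sequence of checkpoints $0=n_0<n_1<\dots<n_j=B$. Equivalently, it is a path from $0$ to $B$ in the graph whose arcs are the epochs. Let
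$$F_{t,n}(\ell)=\kappa(t,n)\,(\min\{\ell,n\}-t)_+^\beta,\qquad F_\sigma(\ell)=\sum_{(t,n)\in\sigma}F_{t,n}(\ell).$$
By Lemma 2, running $\sigma$ earns at least $F_\sigma(\ell)$ when $L=\ell$. This bound is additive over arcs, so it can be optimized efficiently.

**Algorithm 1 (Allocation with optimized checkpoints).**

1. Compute $U(n)$, $\boldsymbol s^*(n)$, and $\kappa(t,n)$ for all epochs.
2. Choose a schedule $\sigma$ in one of two ways.
   - *Known distribution.* Take a longest path for the arc weights $\mathbb E[F_{t,n}(L)]$.
   - *Distribution-oblivious.* Maximize $c\le1$ over unit flows $\xi$ from $0$ to $B$, subject to
   $$\sum_{t<n}\xi_{t,n}F_{t,n}(\ell)\ge c\,U(\ell),\qquad \ell=1,\dots,B.\tag{2}$$
   Sample $\sigma$ by walking from $0$ and leaving each node along an arc chosen in proportion to its flow.
3. Run the epochs of $\sigma$ until arrivals stop.

Both versions take time polynomial in $m$ and $B$. All plans are integral, so no rounding is needed.

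### 3.3. Performance Guarantee

**Theorem 1 (Competitive ratio under general arrivals).** *Suppose Assumption 1 holds with $\beta=2$, as it does for discrete-concave bonuses. Let*
$$\eta=\frac{20}{121}\Bigl(\frac{10}{\ln 11}-1\Bigr)>0.524.$$

*(a) For every known arrival distribution, the deterministic version of Algorithm 1 is $\eta$-competitive.*

*(b) The distribution-oblivious version satisfies $\operatorname{Rev}(\ell)\ge\eta\,U(\ell)$ for every $\ell$.*

The proof constructs a random schedule that is used only in the analysis. We describe it for general $\beta$. Suppose for now that $U$ is strictly increasing and $P_B>0$.

Given real numbers $x_1\le\dots\le x_B$, define the *profile*
$$T(x)=\#\{\ell:x_\ell\le x\},\qquad t(x)=T(x-1),\qquad x\in\mathbb R.$$
If $t(x)<T(x)$, let $\kappa(x)=\kappa(t(x),T(x))$, and let $h(x)$ be the smallest minimizer in (1). Otherwise, let $\kappa(x)=1$ and $h(x)=T(x)$. In both cases $\kappa(x)>0$, and
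$$h(x)\le t(x)\le T(x),\qquad U(T(x))-U(h(x))=\kappa(x)\,(T(x)-h(x))^\beta.\tag{3}$$

For $Z$ uniform on $[0,1)$, the distinct values among $T(j+Z)$, $j\in\mathbb Z$, form a random schedule. The next lemma chooses the profile so that the arrival distribution decomposes into the intervals $(h(x),T(x)]$.

**Lemma 3 (Calibration).** *For every $\lambda>0$, there is a profile such that every $F:\{0,\dots,B\}\to\mathbb R$ with $F(0)=0$ satisfies*
$$\mathbb E[F(L)]=\int_{\mathbb R}\frac{e^{-\beta\lambda x}}{\kappa(x)}\bigl[F(T(x))-F(h(x))\bigr]\,dx.\tag{4}$$

The weight $1/\kappa(x)$ is chosen so that the offline values drop out of both sides of the comparison. From now on, $T,t,h$ denote values at $x$, and $T',t',h'$ denote values at $x'$.

**Lemma 4 (Pairing).** *For the profile of Lemma 3,*
$$\mathbb E[U(L)]=\int e^{-\beta\lambda x}(T-h)^\beta\,dx\qquad\text{and}\qquad\max_\sigma\mathbb E[F_\sigma(L)]\ge J,$$
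*where*
$$J=2\iint_{x<x'<x+1}e^{-\beta\lambda(x+x')/2}\,(T-t')^{\beta/2}\bigl[(T-t)^\beta-(h'-t)_+^\beta\bigr]^{1/2}dx\,dx'.$$

It remains to compare two integrals that involve only the profile and the overlaps.

**Lemma 5 (Profile inequality).** *Let $\beta=2$ and $\lambda=\ln11$. For every profile and every measurable $h$ with $0\le h\le t$,*
$$J\ge\eta\int e^{-2\lambda x}(T-h)^2\,dx.$$

*Proof of Theorem 1.* Lemmas 3–5 give
$$\max_\sigma\mathbb E[F_\sigma(L)]\ge\eta\,\mathbb E[U(L)]\tag{5}$$
when $U$ is strictly increasing and $P_B>0$. These lemmas use no other property of the sequence $U$, apart from $U(0)=0$.

Both sides of (5) are continuous in $U$ and in the law of $L$. We may therefore replace $U(n)$ by $U(n)+\varepsilon n$, move probability $\varepsilon$ to $L=B$, and let $\varepsilon\to0$. Thus (5) holds in general, which proves (a).

For (b), consider the finite zero-sum game in which one player picks $\sigma$, the other picks $\ell$, and the payoff is $F_\sigma(\ell)-\eta U(\ell)$. By (5) and the minimax theorem, some distribution over schedules has nonnegative expected payoff for every $\ell$. Its arc probabilities form a flow satisfying (2) with $c=\eta$.

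The walk in Algorithm 1 uses each arc with probability equal to its flow. Hence $\operatorname{Rev}(\ell)\ge\eta U(\ell)$ by Lemma 2. ∎

## 4. Performance Limits under Increasing Returns

We now turn to upper bounds. The proofs are in Appendix B.

### 4.1. Polynomially Growing Bonuses: A Tight Asymptotic Ratio

Lemmas 1–4 hold for every growth exponent, so a constant guarantee does not require concavity. The next theorem identifies how the constant deteriorates as rewards become more backloaded.

**Theorem 2 (Optimal ratio under polynomial growth).** *For all $\beta\ge2$ and $\lambda>0$, both versions of Algorithm 1 achieve the ratio*
$$2\int_0^1e^{-\beta\lambda\tau/2}\bigl(1-e^{-\lambda(1-\tau)}\bigr)^\beta\,d\tau.\tag{6}$$
*Moreover,*
$$c_\beta=\frac{4+o(1)}{\beta\ln\beta}\qquad\text{as }\beta\to\infty,$$
*and Algorithm 1 attains this asymptotic ratio.*

The matching instance has $P_\ell=\ell^{-\beta/2}$ and one product of each capacity. A product earns little unless it is started very early relative to its capacity, so a policy can exploit only a few widely separated capacities.

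### 4.2. Discrete-Concave Bonuses: The Power-Law Bound Is Not Tight

For $1<\alpha<2$ and $v>0$, define
$$G(v)=\int_v^{v+1}2(t-v)\,t^{-\alpha}\,dt,\qquad H(v)=\ln\Bigl(1+\frac1v\Bigr),\qquad\Lambda(\alpha)=\max_{v>0}\frac{G(v)}{H(v)}.$$
Using $P_\ell=\ell^{-\alpha}$ and linear bonuses, Sun and Lin proved that $c_{\rm dc}\le\Lambda(\alpha)/\alpha$. At $\alpha=25/16$, this bound is about $0.57026$.

**Theorem 3 (Strict improvement of the upper bound).** *Even on instances with linear bonuses, the optimal ratio is strictly below the best power-law bound. In particular,*
$$c_{\rm dc}<\inf_{1<\alpha<2}\frac{\Lambda(\alpha)}{\alpha}.$$

The proof adds a small oscillation, periodic in $\ln\ell$, to the arrival distribution. Its frequency is chosen so that the best online schedule completes each product at an unfavorable phase. We do not compute the size of the improvement.

## 5. Conclusion

Choosing checkpoints from the instance gives a ratio above one half without any assumption on the arrival distribution. For discrete-concave bonuses, we now have $0.524<c_{\rm dc}<0.5703$. For large growth exponents, the same algorithm is asymptotically optimal.

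The exact value of $c_{\rm dc}$ remains open, and Theorem 3 rules out its most natural candidate. Our guarantee may have room for improvement in two places: the algorithm can stop a plan before completing it, and the analysis pairs only epochs that overlap in time. Under IFR arrivals, the optimal ratio lies between $0.524$ and the upper bound $0.6608$ of Sun and Lin.

## Appendix A. Supporting Material for Section 3

### A.1. Supporting Material for Section 3.1

*Proof of Lemma 1.* Let $\gamma_n=n[1-(1-1/n)^\beta]$. This sequence is nondecreasing, because $u\mapsto1-(1-u)^\beta$ is concave on $[0,1]$ and vanishes at $0$. For $k\le n$, we therefore have
$$k^\beta-(k-1)^\beta=\gamma_kk^{\beta-1}\le\gamma_nk^{\beta-1}.$$
Summing over $k\le a_i$ gives $\sum_{k\le a_i}k^{\beta-1}\ge a_i^\beta/\gamma_n$.

By Assumption 1, for $1\le k\le a_i$,
$$g_i(s_i+k)\ge\Bigl(\frac{s_i+k}{s_i+a_i}\Bigr)^{\beta-1}g_i(s_i+a_i)\ge\Bigl(\frac k{a_i}\Bigr)^{\beta-1}g_i(s_i+a_i).$$
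Hence product $i$ contributes at least $a_i\,g_i(s_i+a_i)/\gamma_n$ to the plan's reward.

Summing over products shows that the smallest terminal marginal reward is at most a fraction $\gamma_n/n$ of the plan's reward. Removing that assignment leaves at least a fraction $((n-1)/n)^\beta$. Repeating this step until $k$ assignments remain proves the lemma. ∎

*Proof of Lemma 2.* Let $\underline{\boldsymbol s}$ be the coordinatewise minimum of $\boldsymbol s$ and $\boldsymbol s^*(n)$, and let $h=|\underline{\boldsymbol s}|\le t$. The plan equals $\boldsymbol s^*(n)-\underline{\boldsymbol s}$. It is feasible from $\boldsymbol s$ and has size $n-h\ge n-t$.

The allocations $\boldsymbol s$ and $\underline{\boldsymbol s}$ agree on every product that the plan uses. The full plan therefore earns $U(n)-V(\underline{\boldsymbol s})\ge U(n)-U(h)$. Lemma 1 and (1) complete the proof. ∎

### A.2. Supporting Material for Section 3.3

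*Proof of Lemma 3.* Define
$$I_\ell=\int\frac{e^{-\beta\lambda x}}{\kappa(x)}\,\mathbf 1\{h(x)<\ell\le T(x)\}\,dx.$$
Since $\mathbb E[F(L)]=\sum_\ell P_\ell[F(\ell)-F(\ell-1)]$, it suffices to make $I_\ell=P_\ell$ for every $\ell$. Translating all the $x_\ell$ multiplies all the $I_\ell$ by a common factor, which can be any positive number. It therefore suffices to make the ratios $I_\ell/P_\ell$ equal and positive.

The Poincaré–Miranda theorem states that a continuous map $\Phi:[0,D]^k\to\mathbb R^k$ has a zero if, for each $\ell$, we have $\Phi_\ell\ge0$ on the face $d_\ell=0$ and $\Phi_\ell\le0$ on the face $d_\ell=D$. We apply it with $x_1=0$ and
$$d_\ell=x_{\ell+1}-x_\ell,\qquad\Phi_\ell=\frac{I_{\ell+1}}{P_{\ell+1}}-\frac{I_\ell}{P_\ell},\qquad\ell=1,\dots,B-1.$$

The values $\kappa(x)$ and $h(x)$ depend only on the integer pair $(T(x-1),T(x))$. Thus $\kappa(x)$ lies in a fixed interval $[\kappa_-,\kappa_+]\subset(0,\infty)$, and $\Phi$ is continuous by dominated convergence.

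If $d_\ell=0$, then $T$ never takes the value $\ell$. Hence $h<\ell\le T$ implies $h<\ell+1\le T$, and so $I_{\ell+1}\ge I_\ell$. Since $P_{\ell+1}\le P_\ell$, we obtain $\Phi_\ell\ge0$.

For any profile, $h\le t<\ell\le T$ on $[x_\ell,x_\ell+1)$, and $T\le\ell$ to the left of $x_{\ell+1}$. Therefore
$$I_\ell\ge\frac{e^{-\beta\lambda x_\ell}(1-e^{-\beta\lambda})}{\beta\lambda\kappa_+}>0,\qquad I_{\ell+1}\le\frac{e^{-\beta\lambda(x_\ell+d_\ell)}}{\beta\lambda\kappa_-}.$$
For sufficiently large $D$, this gives $\Phi_\ell\le0$ whenever $d_\ell=D$. A zero of $\Phi$, suitably translated, is the required profile. ∎

*Proof of Lemma 4.* The formula for $\mathbb E[U(L)]$ follows from (3) and (4).

Let $F_x(\ell)=\kappa(x)(\min\{\ell,T(x)\}-t(x))_+^\beta$, which vanishes when $t(x)=T(x)$. For the random schedule, the expectation of $F_\sigma(\ell)$ is
$$\mathbb E_Z\sum_{j}F_{j+Z}(\ell)=\int F_{x'}(\ell)\,dx'.$$
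Applying (4) gives
$$\max_\sigma\mathbb E[F_\sigma(L)]\ge\iint K(x,x')\,dx\,dx',\qquad K(x,x')=\frac{e^{-\beta\lambda x}}{\kappa(x)}\bigl[F_{x'}(T)-F_{x'}(h)\bigr]\ge0.$$

Suppose $x<x'<x+1$. Then $h\le t\le t'\le T\le T'$ and $h'\le t'$. Consequently,
$$K(x,x')=e^{-\beta\lambda x}\,\frac{\kappa(x')}{\kappa(x)}\,(T-t')^\beta,$$
$$K(x',x)=e^{-\beta\lambda x'}\,\frac{\kappa(x)}{\kappa(x')}\,\bigl[(T-t)^\beta-(h'-t)_+^\beta\bigr].$$
Bound the sum of these two terms from below by twice their geometric mean, in which $\kappa$ cancels. Integrating over these pairs and discarding all others gives $J$. ∎

*Proof of Lemma 5.* Put
$$v=e^{-\lambda}=\frac1{11},\qquad\mu=\int_0^1e^{-\lambda\tau}d\tau=\frac{1-v}\lambda.$$
Then $\eta=2(1-v)(\mu-v)$ and $\mu<0.38<\eta$. Let
$$J_0=2\iint_{x<x'<x+1}e^{-\lambda(x+x')}(T-t')(T-t)\,dx\,dx'$$
be the value of $J$ when there is no overlap. We bound $J_0$ from below and then control $J_0-J$.

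*The term without overlap.* Let $y(x)=e^{-\lambda x}T(x)$, which belongs to $L^2(\mathbb R)$. Its autocorrelation $C(\tau)=\int y(x)y(x+\tau)\,dx$ is even and satisfies $C(\tau)\le C(0)$. Substituting $x'=x+\tau$ gives
$$\begin{aligned}J_0&=2\int_0^1\!\!\int\bigl[e^{-\lambda\tau}y(x)-v\,y(x+\tau-1)\bigr]\bigl[y(x)-v\,y(x-1)\bigr]dx\,d\tau\\&=2\int_0^1\bigl[e^{-\lambda\tau}C(0)-ve^{-\lambda\tau}C(1)-vC(1-\tau)+v^2C(\tau)\bigr]d\tau\\&=2\mu C(0)-2v\mu C(1)-2v(1-v)\int_0^1C(\tau)\,d\tau\\&\ge\eta\,C(0)+2v\mu\,[C(0)-C(1)].\end{aligned}$$
Moreover,
$$2[C(0)-C(1)]=\int[y(x-1)-y(x)]^2dx=v^{-2}\int e^{-2\lambda x}(t-vT)^2dx.$$
Hence
$$J_0\ge\int e^{-2\lambda x}\Bigl[\eta T^2+\frac\mu v(t-vT)^2\Bigr]dx.\tag{7}$$

*The loss from overlap.* Let $\theta=1-h/(2T)$, with $\theta=1$ when $T=0$, and let $\theta'$ be its value at $x'$. For $x<x'<x+1$, put $p=(h'-t)_+$ and $q=T-t-p$. Then $0\le p\le h'$ and $0\le T-t'\le q\le T'-h'$.

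If $p>0$, then
$$(T-t')\Bigl[(T-t)-\sqrt{(T-t)^2-p^2}\Bigr]\le\frac{p^2q}{p+2q}\le\frac{h'^2(T'-h')}{2T'-h'}\le\frac{h'^2\theta'}2.$$
The first inequality uses $\sqrt{(p+q)^2-p^2}\ge q$. The second holds because $p^2q/(p+2q)$ is nondecreasing in both variables. The third is $4(1-u)\le(2-u)^2$ with $u=h'/T'$. If $p=0$, the left side is zero and the final bound still holds.

Since $\int_0^1e^{\lambda\tau}d\tau=\mu/v$, integrating first over $x=x'-\tau$ gives
$$J_0-J\le\frac\mu v\int e^{-2\lambda x}h^2\theta\,dx.\tag{8}$$

*Combining the bounds.* Because $t\ge h$ and $0<\theta\le1$,
$$(t-vT)^2\ge\theta\,(h-vT)_+^2\ge\theta\,(h^2-2vhT).$$
By (7), (8), and $\mu\le\eta$,
$$J\ge\int e^{-2\lambda x}\bigl[\eta T^2-2\mu\theta hT\bigr]dx\ge\eta\int e^{-2\lambda x}\bigl[T^2-2\theta hT\bigr]dx.$$
The last bracket equals $(T-h)^2$. ∎

## Appendix B. Supporting Material for Section 4

In both upper bounds, it suffices to consider deterministic policies, since a randomized policy is a mixture of them. A deterministic policy assigns a fixed set of arrival positions to each product, and these sets are disjoint.

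### B.1. Supporting Material for Section 4.1

*Proof of Theorem 2.* We prove the guarantee first and then construct the matching instances.

*The guarantee.* With $p$ and $q$ as in the proof of Lemma 5,
$$(T-t)^\beta-(h'-t)_+^\beta=(p+q)^\beta-p^\beta\ge q^\beta\ge(T-t')^\beta.$$
Let $y(x)=e^{-\lambda x}T(x)$. The triangle inequality in $L^\beta(\mathbb R)$ gives
$$\begin{aligned}J&\ge2\int_0^1e^{-\beta\lambda\tau/2}\,\bigl\|y-e^{-\lambda(1-\tau)}y(\cdot+\tau-1)\bigr\|_\beta^\beta\,d\tau\\&\ge2\|y\|_\beta^\beta\int_0^1e^{-\beta\lambda\tau/2}\bigl(1-e^{-\lambda(1-\tau)}\bigr)^\beta d\tau.\end{aligned}$$
Lemma 4 gives $\mathbb E[U(L)]\le\|y\|_\beta^\beta$. The proof of Theorem 1 now applies with (6) in place of $\eta$.

For large $\beta$, take $\lambda=\ln(\beta\ln\beta)$ and restrict the integral to $\tau\le1/\lambda$. By Bernoulli's inequality, (6) is at least
$$\Bigl(1-\frac e{\ln\beta}\Bigr)\bigl(1-e^{-\beta/2}\bigr)\frac4{\beta\ln(\beta\ln\beta)}=\frac{4-o(1)}{\beta\ln\beta}.$$

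*The matching instances.* Let $P_\ell=\ell^{-\beta/2}$ for $\ell\le N$, and let $P_{N+1}=0$. For each $b\le N$, include a product with capacity $b$ and $g_b(k)=\beta k^{\beta-1}b^{-\beta/2}$. Filling product $\ell$ earns at least $\ell^{\beta/2}$, so
$$\mathbb E[U(L)]\ge\sum_{\ell<N}\bigl[1-(1+1/\ell)^{-\beta/2}\bigr]=\frac\beta2\ln N-O_\beta(1).$$

The products with $b<\beta^2$ earn $O_\beta(1)$ in total. Suppose a product with $b\ge\beta^2$ receives positions $t_1<\dots<t_j$, and put $W=\sum_k1/t_k$. Its expected reward is
$$\sum_{k\le j}\frac\beta k\Bigl(\frac kb\Bigr)^{\beta/2}\Bigl(\frac k{t_k}\Bigr)^{\beta/2}.$$
Since $k\le t_k$, the terms with $k\le b/2$ sum to at most $\beta2^{-\beta/2}W$.

If other terms exist, let $k_0=\lfloor b/2\rfloor+1$ and $u=(t_{k_0}-k_0)/b$. Since $t_k-k$ is nondecreasing, we have $t_k\ge(1+u)k$ for $k\ge k_0$ and $t_k\le k+ub$ for $k\le k_0$. Thus the remaining terms sum to at most $(2+1/\beta)(1+u)^{-\beta/2}$, while
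$$W\ge\sum_{k\le k_0}\frac1{k+ub}\ge\ln\Bigl(1+\frac1{2u+2/b}\Bigr).$$

There are two cases.

- If $u\le(\ln\beta)^2/\beta$, then $W\ge(1-o(1))\ln\beta$. The remaining terms sum to at most $(2+o(1))W/\ln\beta$.
- Otherwise, we use $W\ge1/(2+2u)$. The remaining terms sum to at most $6(1+u)^{1-\beta/2}W=o(1/\ln\beta)\,W$.

Here the $o(\cdot)$ terms depend only on $\beta$.

The values $W$ sum to at most $1+\ln N$ over all products. Every policy therefore earns at most $(2+o(1))\ln N/\ln\beta+O_\beta(1)$. Letting $N\to\infty$ gives $c_\beta\le(4+o(1))/(\beta\ln\beta)$. ∎

### B.2. Supporting Material for Section 4.2

*Proof of Theorem 3.* The function $\Lambda(\alpha)/\alpha$ is lower semicontinuous, being a supremum of continuous functions. As $\alpha\to1$, its lower limit is at least $2(1-\ln2)/\ln2>0.8$, as the choice $v=1$ shows. As $\alpha\to2$, its lower limit is at least $1-1/((1+v)H(v))$ for every $v$, and hence at least $1$. Since its value at $25/16$ is below $0.6$, its infimum is attained in $(1,2)$.

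It therefore suffices to fix $\alpha$, write $\Lambda=\Lambda(\alpha)$, and prove that $c_{\rm dc}<\Lambda/\alpha$.

*Step 1: The maximizer of $G/H$ is unique and nondegenerate.* The ratio $G/H$ tends to zero as $v\to0$ and as $v\to\infty$, so a maximizer exists. Let $\Delta=\Lambda H-G\ge0$ and $\theta=v/(1+v)$. Differentiation gives $\tfrac12\theta(1+v)^{\alpha-1}\Delta'(v)=\chi(\theta)$, where
$$\chi(\theta)=\frac{\theta^{2-\alpha}-\theta}{\alpha-1}-\theta(1-\theta)-\frac\Lambda2(1-\theta)^{3-\alpha}.$$
We have $\chi(1)=\chi'(1)=0$ and
$$\chi''(\theta)=2-(2-\alpha)\theta^{-\alpha}-\frac\Lambda2(3-\alpha)(2-\alpha)(1-\theta)^{1-\alpha}.$$
The function $\chi''$ has a negative second derivative on $(0,1)$. By Rolle's theorem, $\chi$ has at most two zeros there, counted with multiplicity. The same bound therefore holds for $\Delta'$.

Both $\Delta$ and $\Delta'$ vanish at every maximizer, and $\Delta\to0$ at infinity. So $\Delta'$ has another zero beyond any maximizer. It follows that the maximizer $v_*$ is unique and that $\Delta''(v_*)>0$.

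*Step 2: Perturbed arrivals and prices.* Fix $\omega>0$ and $d\in\mathbb C$, to be chosen in Step 4. For small $\varepsilon>0$ and all $t>0$, define
$$P(t)=t^{-\alpha}\bigl(1+\varepsilon\operatorname{Re}t^{i\omega}\bigr),\qquad w(t)=t^{-1}\bigl(1+\varepsilon\operatorname{Re}(d\,t^{i\omega})\bigr).$$
Both functions are positive and decreasing. We use $w(t)$ as a price for arrival position $t$. The density is
$$p(t)=-P'(t)=\alpha t^{-\alpha-1}\bigl(1+\varepsilon\operatorname{Re}(\zeta t^{i\omega})\bigr),\qquad\zeta=1-\frac{i\omega}\alpha.$$

Let
$$\psi(v)=\frac1{H(v)}\int_v^{v+1}t^{i\omega-1}dt,\qquad\phi(v)=\frac1{G(v)}\int_v^{v+1}2(t-v)t^{i\omega-\alpha}dt,$$
both of which have modulus at most $1$. For $s>0$, define
$$u(s)=\inf_{v>0}\frac{\int_{vs}^{(v+1)s}w(t)\,dt}{s^{-2}\int_{vs}^{(v+1)s}2(t-vs)P(t)\,dt}=s^\alpha\inf_{v>0}\frac{H(v)}{G(v)}\cdot\frac{1+\varepsilon\operatorname{Re}(d\psi(v)s^{i\omega})}{1+\varepsilon\operatorname{Re}(\phi(v)s^{i\omega})}.\tag{9}$$
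The function $\ln u(s)-\alpha\ln s$ is periodic and $O(\varepsilon)$-Lipschitz in $\ln s$. In particular, $u(s)/s^2$ is decreasing for small $\varepsilon$.

Let $S\subset[1,\infty)$ be a finite union of intervals of total length at most $n$, and put $q(t)=|S\cap[0,t]|$. We claim that
$$\frac{2u(n)}{n^2}\int_Sq(t)P(t)\,dt\le\int_Sw(t)\,dt.\tag{10}$$
For a single interval, this follows from (9) and the monotonicity of $u(s)/s^2$.

Otherwise, slide a gap $(x,x+\delta)$ between two consecutive intervals, keeping its length and the outer endpoints fixed. Write $Q=q(x)$, so that $dQ/dx=1$ and $Q\le x$. The left side of (10) minus the right side has derivative
$$[w(x)-w(x+\delta)]\Bigl[\frac{2u(n)}{n^2}\,Q\varrho(x)-1\Bigr],\qquad\varrho(x)=\frac{P(x)-P(x+\delta)}{w(x)-w(x+\delta)}.$$

At $\varepsilon=0$, we have $\varrho=x^{1-\alpha}(1-z^\alpha)/(1-z)$ with $z=x/(x+\delta)$. The second factor increases with $x$, so $(\ln\varrho)'\ge(1-\alpha)/x$. In general,
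$$(\ln\varrho)'=\frac{\int_x^{x+\delta}p'}{\int_x^{x+\delta}p}-\frac{\int_x^{x+\delta}w''}{\int_x^{x+\delta}w'}.$$
At $\varepsilon=0$, each integrand has constant sign and each quotient is $O(1/x)$, uniformly in $\delta$. The perturbation multiplies each integrand by $1+O(\varepsilon)$. Hence, for small $\varepsilon$,
$$(\ln(Q\varrho))'\ge\frac{2-\alpha-O(\varepsilon)}x>0.$$

The derivative above can therefore change sign only from negative to positive. The difference between the two sides of (10) is largest at an extreme position of the gap, where one of the two intervals disappears. Induction on the number of intervals proves (10).

*Step 3: A finite instance.* Let $\mathbb P(L\ge\ell)=P(\ell)/P(1)$ for $\ell\le N$, with $L\le N$. For each $n\le N$, include a product with capacity $n$, zero base reward, and bonus $f_n(k)=2u(n)k/n^2$.

Let $M$ be the mean of the periodic function $s\,p(s)u(s)$ with respect to $\ln s$. Filling product $n$ earns at least $u(n)$, so
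$$P(1)\,\mathbb E[U(L)]\ge\sum_{n<N}u(n)\int_n^{n+1}p(t)\,dt=M\ln N+O(1).$$

For product $n$, let $S$ be the union of the intervals $[\ell-1,\ell]$ over its assigned positions $\ell\ge2$. For $t\in[\ell-1,\ell]$, the assignment at position $\ell$ has rank at most $q(t)+2$ within the product, and $P(\ell)\le P(t)$. By (10), the expected reward from these positions, multiplied by $P(1)$, is at most $\int_Sw+4u(1)\int_SP$.

Summing over products and adding the first arrival gives
$$P(1)\,\mathbb E[\operatorname{Rev}(L)]\le\ln N+O(1).$$
Letting $N\to\infty$ shows that $c_{\rm dc}\le1/M$.

*Step 4: Choosing the perturbation.* Take $d=\phi'(v_*)/\psi'(v_*)$. The estimates below show that the denominator is nonzero for large $\omega$.

With this choice, the last factor in (9) has $v$-derivative $O(\varepsilon^2)$ at $v_*$. That factor is $1+O(\varepsilon)$ everywhere, and its second derivative is $O(\varepsilon)$ near $v_*$. By Step 1, the infimum in (9) differs from the value at $v_*$ by $O(\varepsilon^4)$, uniformly in $s$.

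From now on, all functions of $v$ are evaluated at $v=v_*$. Expanding in $\varepsilon$ and averaging over $\ln s$ gives
$$M=\frac\alpha\Lambda\Bigl(1+\frac{\varepsilon^2}2\Gamma+O(\varepsilon^3)\Bigr),\qquad\Gamma=\operatorname{Re}\bigl[\,\overline{(\zeta-\phi)}\,(d\psi-\phi)\bigr].$$
It remains to find $\omega$ with $\Gamma>0$.

Put $A_0=v^{i\omega}$, $A_1=(1+v)^{i\omega}$, and $R=2(1+v)^{1-\alpha}/G>0$. As $\omega\to\infty$, direct computation and integration by parts give
$$H\psi=\frac{A_1-A_0}{i\omega},\qquad H\psi'=\frac{A_1}{1+v}-\frac{A_0}v+O(\omega^{-1}),$$
$$\phi=\frac{RA_1}{i\omega}+O(\omega^{-2}),\qquad\phi'=\frac{RA_1}{1+v}+O(\omega^{-1}).$$
In particular, $|\psi'|$ stays bounded away from zero. With $\theta=v/(1+v)$, these estimates yield
$$d\psi-\phi=-\frac{RA_1}{i\omega}\cdot\frac{1-\theta}{1-\theta A_1/A_0}+O(\omega^{-2}),\qquad\overline{\zeta-\phi}=\frac{i\omega}\alpha+O(1).$$

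Let $\omega$ be an odd multiple of $\pi/\ln(1+v)$, so that $A_1=-1$. Since $\operatorname{Re}\frac1{1-z}\ge\frac1{1+|z|}$ for $|z|<1$,
$$\Gamma\ge\frac{R(1-\theta)}{\alpha(1+\theta)}-O(\omega^{-1}).$$
This is positive for a sufficiently large odd multiple. Fixing such an $\omega$ and then taking $\varepsilon$ small gives $M>\alpha/\Lambda$. Hence $c_{\rm dc}\le1/M<\Lambda/\alpha$. ∎
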